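\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Hm}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Universality of the matrix Airy and Bessel functions\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
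\maketitle

\begin{abstract}
\noindent Bertola and Cafasso showed that averages of characteristic polynomials in unitary ensembles converge to Kontsevich's matrix Airy function at a soft edge, and to a matrix Bessel function at a hard edge. Their proof rests on the nonlinear steepest descent analysis of orthogonal polynomials.

\noindent We give a short proof that replaces this analysis by an elementary upper bound and the maximum principle. It treats both edges at once, allows any number of intervals in the support, and needs regularity only at the edge under study.
\end{abstract}

\section{Introduction}

Close to an edge of its spectrum, a large unitary invariant random matrix forgets its potential. The eigenvalue correlations are governed by the Airy kernel at a soft edge and by the Bessel kernel at a hard edge. Bertola and Cafasso \cite{BC} found the counterpart of this fact for characteristic polynomials, where the limits are matrix versions of the Airy and Bessel functions.

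We consider the normalized average $\langle\,\cdot\,\rangle$ over $n\times n$ Hermitian matrices $M$ with spectrum in $J$, for the measure $\det w(M)\,\dd M$ with $w(t)=t^\nu\e^{-nV(t)}$. There are two cases.
\begin{itemize}
\item \underline{Soft edge:} $J=\R$, $\nu=0$, and $a$ is a right endpoint of the support of the equilibrium measure.
\item \underline{Hard edge:} $J=[0,\infty)$, $\nu>-1$, and the support begins at $a=0$.
\end{itemize}
We write $p_\ell$ for the monic orthogonal polynomials of $w$, and $h_\ell=\int_Jp_\ell^2w\,\dd t$. Throughout, $N=2S$ is a fixed even integer, $Y=\diag(y_1,\dots,y_N)$ and $\Delta(y)=\prod_{j<k}(y_j-y_k)$.

For finite $n$, averages of characteristic polynomials are determinants of the $p_\ell$ and of their Cauchy transforms \cite{BH,FS,BDS}. Their limits were studied for Gaussian models in \cite{BH2}, in the bulk in \cite{SF}, at the origin in \cite{Van}, and heuristically at the edges in \cite{AF}. The proof in \cite{BC} quotes the asymptotics of the Riemann--Hilbert problem for $p_n$ from \cite{DKMVZ,Van}, and these contain almost all of the work. They require opening lenses, a global parametrix made of theta functions, a local parametrix at every endpoint, and a small norm theorem. Approaches to edge universality by other methods include \cite{PS,LL}; see the survey \cite{Lub}. These address the eigenvalue kernel, and we know of none that gives the two theorems below in full.

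The aim of this paper is to prove both theorems without quoting any asymptotics of orthogonal polynomials. Regular potentials and the constant $C$ are defined in Section \ref{secbound}.

\begin{theorem}\label{thmsoft}
In the soft edge case, let $V$ be real analytic and regular, and let $\xi_j=a+C^{-1}n^{-2/3}y_j^2$ with $\Re y_j>0$. Then
\begin{equation}\label{soft}
\lim_{n\to\infty}\frac{(Cn^{2/3})^{-S^2}}{\prod_{\ell=n}^{n+S-1}h_\ell}
\Big\langle\prod_{j=1}^{2S}\e^{-\frac n2V(\xi_j)}\det(\xi_j-M)\Big\rangle
=\frac{\e^{-\frac23\Tr Y^3}\,Z^{Kont}_{2S}(Y)}{2^{2S}\pi^S\prod_j\sqrt{y_j}\,\prod_{j<k}(y_j+y_k)},
\end{equation}
where, with $\Hm_N$ the space of $N\times N$ Hermitian matrices,
\[
Z^{Kont}_{N}(Y)=\int_{\Hm_N}\e^{\Tr(iH^3/3-YH^2)}\dd H\Big/\int_{\Hm_N}\e^{-\Tr YH^2}\dd H .
\]
\end{theorem}

For a contour $\gamma$, let $\Hm_N(\gamma)$ be the set of matrices $H=U\diag(t_1,\dots,t_N)U^\dagger$ with $U$ unitary and $t_j\in\gamma$. We integrate over $(t,U)$ with
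\[
\dd H=c_N\Delta(t)^2\,\dd t\,\dd U,\qquad
\dd_\circ H=c_N\Delta(t)\Delta(1/t)\,\dd t\,\dd U,\qquad
c_N=\frac{\pi^{N(N-1)/2}}{1!\,2!\cdots N!},
\]
where $\dd U$ is the Haar probability measure. For real $\gamma$, Weyl's formula says that $\dd H$ is Lebesgue measure; $\dd_\circ H$ is its circular analogue. Let $\widehat\gamma$ be a loop that leaves $0$ tangentially below $\R_-$, turns once counterclockwise, and returns to $0$ tangentially above $\R_-$. For integer $\nu$ it can be replaced by the unit circle. Powers are principal.

\begin{theorem}\label{thmhard}
In the hard edge case, let $V$ be real analytic and regular. If $\xi_j=C^{-1}n^{-2}y_j$ with $y_j\in\C$ (and $y_j\ne0$ when $\nu<0$), then
\begin{multline}\label{hardI}
\lim_{n\to\infty}\frac{(Cn^2)^{-S^2}}{\prod_{\ell=n}^{n+S-1}h_\ell}
\Big\langle\prod_{j=1}^{2S}\xi_j^{\nu/2}\e^{-\frac n2V(\xi_j)}\det(\xi_j-M)\Big\rangle\\
=\frac{\prod_jy_j^{\nu/2}}{\pi^{S(2S-1)}}\int_{\Hm_{2S}(\widehat\gamma)}(\det H)^{\nu-1}\e^{\Tr(-YH+H^{-1})}\frac{\dd_\circ H}{(2\pi i)^{2S}}.
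\end{multline}
If $\xi_j=-C^{-1}n^{-2}y_j$ with $y_j\notin(-\infty,0]$, then
\begin{multline}\label{hardII}
\lim_{n\to\infty}(Cn^2)^{-S^2}\prod_{\ell=n-S}^{n-1}h_\ell\;
\Big\langle\prod_{j=1}^{2S}\frac{(-\xi_j)^{-\nu/2}\e^{\frac n2V(\xi_j)}}{\det(\xi_j-M)}\Big\rangle\\
=\frac{\prod_jy_j^{\nu/2}}{\pi^{S(2S-1)}}\int_{\Hm_{2S}(\R_+)}(\det H)^{\nu-2S}\e^{\Tr(-YH-H^{-1})}\dd H .
\end{multline}
The last integral is continued analytically from $\Re y_j>0$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{BC}, with the same hypotheses. Some normalizing factors are misprinted in the arXiv version of that paper and are corrected here. Appendix \ref{app} lists the changes.
\end{remark}

The idea of the proof is as follows. Near the edge, the $2\times2$ matrix of orthogonal polynomials and Cauchy transforms has the same jump as the Airy or Bessel matrix, so their quotient $E$ is holomorphic in a fixed disc. We never determine $E$, and only bound it. At a soft edge, an upper bound on the polynomials and the maximum principle give $E=O(n^{1/6})$. Hence $E(a)^{-1}E(z)=\mathbf 1+O(n^{1/3}|z-a|)$, which tends to $\mathbf 1$ on the scale $n^{-2/3}$. The unknown matrix $E(a)$ has determinant one and cancels from the averages.

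Several ingredients come from earlier work. The factorization through a holomorphic prefactor, and the estimate of $E(a)^{-1}E(z)$, are familiar from the last step of the steepest descent method \cite{DKMVZ,Kui}, where $E$ is first computed asymptotically. The closest precedent for the use of a priori bounds is the work of Piorkowski \cite{Pio} on fixed weights on $[-1,1]$. He keeps the global parametrix and dispenses with the local ones, whereas we keep one local model and dispense with the rest. Our trial polynomial is Totik's discretization of the equilibrium measure \cite{Tot} (see also \cite{And}), and the bound it gives on $h_n$ is of the type introduced by Widom \cite{Wid}; we prove what we need. The finite $n$ identities and the matrix integrals of Section \ref{secmat} are classical. The new step is to combine the a priori bound with the maximum principle.

\section{Finite $n$ correlators and their limit via the maximum principle}

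Let $\sigma_3=\diag(1,-1)$ and
\[
q_\ell(z)=\int_J\frac{p_\ell(t)w(t)}{z-t}\,\dd t,\qquad
X_m=\begin{pmatrix}p_m&q_m\\ p_{m-1}/h_{m-1}&q_{m-1}/h_{m-1}\end{pmatrix}.
\]
Up to constants, $X_m$ is the Fokas--Its--Kitaev matrix \cite{FIK}. The Christoffel--Darboux formula gives $\det X_m=1$. Across $J$ the boundary values satisfy $q_{\ell,+}-q_{\ell,-}=-2\pi i\,p_\ell w$.

For a column $v=(v_1,v_2)^T$ of holomorphic functions, define
\[
\D[v](\xi)=\frac1{\Delta(\xi)}\det\big[v_1(\xi_j),\,v_2(\xi_j),\,\xi_jv_1(\xi_j),\,\xi_jv_2(\xi_j),\,\dots,\,\xi_j^{S-1}v_1(\xi_j),\,\xi_j^{S-1}v_2(\xi_j)\big]_{j=1}^N .
\]
By antisymmetry this is holomorphic also at coinciding points. By Cauchy's formula it is continuous under locally uniform convergence of $v$. For a constant $B\in SL_2(\C)$ and a scalar function $\chi$, column operations give
\begin{equation}\label{inv}
\D[\chi Bv](\xi)=\D[v](\xi)\prod_j\chi(\xi_j),\qquad
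\D[v](a+x/\lambda)=\lambda^{S^2}\D[v(a+\cdot/\lambda)](x).
\end{equation}
The exponent is $S(2S-1)-S(S-1)=S^2$. We denote the columns of a matrix $X$ by $Xe_1$ and $Xe_2$.

\begin{proposition}\label{finite}
For $n>N$ (and $\xi_j\notin J$ in the second formula),
\[
\Big\langle\prod_{j=1}^N\det(\xi_j-M)\Big\rangle=\D[X_{n+S}e_1](\xi)\prod_{\ell=n}^{n+S-1}h_\ell,\qquad
\Big\langle\prod_{j=1}^N\frac1{\det(\xi_j-M)}\Big\rangle=\frac{(-1)^S\,\D[X_{n-S}e_2](\xi)}{\prod_{\ell=n-S}^{n-1}h_\ell}.
\]
\end{proposition}

\begin{proof}
The eigenvalues have density $\Delta(t)^2\prod_iw(t_i)/(n!\,h_0\cdots h_{n-1})$. The Vandermonde and Cauchy--Vandermonde identities read
\begin{align*}
\Delta(\xi)\Delta(t)\prod_{i,j}(\xi_j-t_i)&=\det\big[p_{n+N-1}(s),\dots,p_0(s)\big]_{s=\xi_1,\dots,\xi_N,t_1,\dots,t_n},\\
\frac{(-1)^S\Delta(\xi)\Delta(t)}{\prod_{i,j}(\xi_j-t_i)}&=\det\Big[\frac1{\xi_1-t_i},\dots,\frac1{\xi_N-t_i},\,p_{n-N-1}(t_i),\dots,p_0(t_i)\Big]_{i=1}^n .
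\end{align*}
Integrate them against $\Delta(t)\prod_iw(t_i)$, where $\Delta(t)=\det[p_{n-k}(t_i)]$. By orthogonality the two averages are
\begin{equation}\label{classical}
\frac{\det[p_{n+N-k}(\xi_j)]_{j,k=1}^N}{\Delta(\xi)}\qquad\text{and}\qquad
\frac{(-1)^S\det[q_{n-k}(\xi_j)]_{j,k=1}^N}{\Delta(\xi)\prod_{\ell=n-N}^{n-1}h_\ell},
\end{equation}
as in \cite{BH,FS,BDS}. Both $s_\ell=p_\ell$ and $s_\ell=q_\ell$ satisfy the recurrence $zs_\ell=s_{\ell+1}+b_\ell s_\ell+(h_\ell/h_{\ell-1})s_{\ell-1}$ for $\ell\ge1$. Hence, modulo the span of $s_{m-i},\dots,s_{m+i-1}$,
\[
z^is_m\equiv s_{m+i},\qquad z^is_{m-1}/h_{m-1}\equiv s_{m-1-i}/h_{m-1-i}\qquad(0\le i<S).
\]
An even permutation puts $s_m,s_{m-1},s_{m+1},s_{m-2},\dots$ in decreasing order of index. Therefore
\[
\det[s_{m+S-k}(\xi_j)]=\Delta(\xi)\,\D[(s_m,s_{m-1}/h_{m-1})^T](\xi)\prod_{\ell=m-S}^{m-1}h_\ell .
\]
Insert this in \eqref{classical} with $m=n\pm S$.
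\end{proof}

\subsection{An a priori bound for large $n$}\label{secbound}

The potential $V$ is real analytic on $J$, and $V(t)/\ln|t|\to+\infty$ at infinity. Let $\rho$ be the density of its equilibrium measure, $\Sigma$ the support, and $u(z)=\int\ln|z-t|\,\rho(t)\,\dd t$. Adding a constant to $V$ does not change the left sides of \eqref{soft}--\eqref{hardII}. We may therefore write the equilibrium conditions as
\begin{equation}\label{EL}
V=2u\ \text{ on }\Sigma,\qquad V\ge2u\ \text{ on }J.
\end{equation}
As in \cite{DKMVZ,BC}, $V$ is called \emph{regular} if the following hold.
\begin{enumerate}
\item $\Sigma$ is a finite union of disjoint compact intervals. On each of them, say $[b,c]$, we have $\rho(t)=R(t)\sqrt{(t-b)(c-t)}$ with $R$ real analytic on $[b,c]$. In the hard edge case the first interval is $[0,c]$, and there $\rho(t)=R(t)\sqrt{(c-t)/t}$ instead.
\item $R>0$ on $\Sigma$, and the inequality in \eqref{EL} is strict off $\Sigma$.
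\end{enumerate}
Of the second condition we use only $R(a)>0$. The constant $C>0$ is defined by
\begin{equation}\label{defC}
\pi\rho(t)\sim C^{3/2}(a-t)^{1/2}\quad(\text{soft edge},\ t\uparrow a),\qquad
\pi\rho(t)\sim C^{1/2}t^{-1/2}\quad(\text{hard edge},\ t\downarrow0).
\end{equation}
Constants implied by $O$, $\lesssim$ and $\asymp$ do not depend on $n$, nor on the degree $d$ below.

\begin{lemma}\label{disc}
Let $\sigma$ be a probability measure on $[0,1]$ with density $\asymp t^\alpha$, where $\alpha>-1$. Cut $[0,1]$ into consecutive intervals $I_1,\dots,I_d$ of mass $1/d$, with barycentres $t_1,\dots,t_d$. Put
\[
\varepsilon(z)=\sum_{k=1}^d\ln|z-t_k|-d\int\ln|z-t|\,\dd\sigma(t).
\]
Then $\varepsilon(x)\le O(1)$ for $x\in\R$, and $\varepsilon(z)\ge2\ln|\Im z|-O(1)$ for $z$ in a bounded set.
\end{lemma}

\begin{proof}
Define $\tau:[0,d]\to[0,1]$ by $\sigma([0,\tau(s)])=s/d$. Then $t_k=\int_{k-1}^k\tau(s)\,\dd s$ and
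\[
\varepsilon=\sum_k\varepsilon_k,\qquad \varepsilon_k(z)=\int_{k-1}^k\ln\Big|1+\frac{\tau(s)-t_k}{z-\tau(s)}\Big|\,\dd s .
\]
Each $|\varepsilon_k(z)|$ is at most the oscillation of $t\mapsto\ln|z-t|$ on $I_k$. This function has at most two intervals of monotonicity, so its variation on $[0,1]$ is at most $O(1)-2\ln|\Im z|$. The lower bound follows.

For the upper bound let $\beta=1/(1+\alpha)$. Then $\tau'(s)\asymp d^{-\beta}s^{\beta-1}$, so
\[
|I_k|\asymp d^{-\beta}k^{\beta-1},\qquad |\tau(s)-\tau(v)|\asymp d^{-\beta}|s-v|\max(s,v)^{\beta-1}.
\]
Let $\tau(v)$ be the point of $[0,1]$ nearest to $x$, and let $D_k=\dist(v,[k-1,k])$. For $s\in[k-1,k]$ we get
\begin{equation}\label{ratio}
\frac{|I_k|}{|x-\tau(s)|}\lesssim\frac1{|s-v|}\Big(\frac k{\max(s,v)}\Big)^{\beta-1}.
\end{equation}
At most three indices have $D_k<1$. For these, $\frac12\le k/\max(s,v)\le4/|s-v|$. So \eqref{ratio} is $O(|s-v|^{-\max(1,\beta)})$, and $\varepsilon_k(x)\le O(1)$ because the logarithm is integrable.

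If $D_k\ge1$, then $x\notin I_k$ and $\max(s,v)\ge k/2$. The right side of \eqref{ratio} is $O(1/D_k)$ when $v\le2k$, and is $O(k^{\beta-1}v^{-\beta})=O(1/k)$ when $v>2k$. Using $\ln(1+r)\le r$ and then $\int_{k-1}^k(\tau-t_k)\,\dd s=0$, we obtain
\[
\varepsilon_k(x)\le\int_{k-1}^k\frac{\tau-t_k}{x-\tau}\,\dd s=\int_{k-1}^k\frac{(\tau-t_k)^2}{(x-\tau)(x-t_k)}\,\dd s\lesssim\frac1{D_k^2}+\frac1{k^2}.
\]
These terms have a bounded sum.
\end{proof}

\begin{proposition}\label{apriori}
Let $m-n$ be fixed. There is a positive integer $A$ such that, for nonreal $z$ in a bounded set,
\[
X_m(z)\,\e^{-nu(z)\sigma_3}=O(|\Im z|^{-A}).
\]
\end{proposition}

\begin{proof}
Cut $\Sigma$ into intervals $\Sigma_1,\dots,\Sigma_L$, on each of which $\rho$ is comparable to a power of the distance to one endpoint. For regular $V$ it suffices to halve each component; in general one first cuts at the zeros of $R$. Let $\mu_i$ be the mass of $\Sigma_i$, and let $\mu_i^{-1}\rho|_{\Sigma_i}=\rho_i$. Given $d=n+O(1)$, choose integers $d_i=n\mu_i+O(1)$ with sum $d$, and set
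\[
G_d(z)=\exp\sum_id_i\int\ln(z-t)\,\rho_i(t)\,\dd t .
\]
Since the $d_i$ are integers, $G_d$ is single valued, holomorphic and free of zeros off $\Sigma$, with $G_d\sim z^d$ at infinity. Each potential $\int\ln|z-t|\rho_i(t)\,\dd t$ is continuous on $\C$ and equals $\ln(1+|z|)+O(1)$. Hence
\begin{equation}\label{G}
|G_d(z)|\asymp(1+|z|)^{d-n}\e^{nu(z)}\qquad(z\in\C).
\end{equation}
Apply Lemma \ref{disc} on each $\Sigma_i$, after an affine change of variable and with degree $d_i$. This gives a monic real polynomial $P_d$ of degree $d$ such that $|P_d|\lesssim|G_d|$ on $\R$, and $|P_d(z)|\gtrsim|\Im z|^{2L}|G_d(z)|$ on bounded sets.

\emph{Norms.} By the extremal property of $p_m$, \eqref{G} and \eqref{EL},
\begin{equation}\label{norm}
h_m\le\int_JP_m^2w\,\dd t\lesssim\int_J(1+|t|)^{2(m-n)}\,t^\nu\,\e^{-(V-2u)}\,\dd t=O(1).
\end{equation}

\emph{First column.} Fix an integer $r\ge|\nu|$ and let $F(z)=z^rp_m(z)/G_{m+r+1}(z)$. This function is holomorphic off $\Sigma$, and $F\sim1/z$ at infinity. Its modulus extends continuously to $\Sigma$, where $|F|\lesssim|p_m|w^{1/2}$ by \eqref{G} and \eqref{EL}. Shrink the contour in Cauchy's formula onto $\Sigma$ and apply the Cauchy--Schwarz inequality:
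\[
|F(z)|\le\frac1\pi\int_\Sigma\frac{|F(t)|}{|z-t|}\,\dd t\lesssim\frac{\sqrt{h_m}}{\dist(z,\Sigma)} .
\]
Letting $z\to\infty$ gives $h_m\gtrsim1$. For bounded $z$ we get $|p_m(z)|\lesssim|\Im z|^{-r-1}\e^{nu(z)}$.

\emph{Second column.} The polynomial $t\mapsto(P_m(z)-P_m(t))/(z-t)$ has degree less than $m$, so it is orthogonal to $p_m$. By \eqref{norm} and the lower bound on $P_m$,
\[
|q_m(z)|=\frac1{|P_m(z)|}\Big|\int_J\frac{P_m(t)p_m(t)w(t)}{z-t}\,\dd t\Big|\lesssim|\Im z|^{-2L-1}\e^{-nu(z)} .
\]
The same bounds hold for $m-1$, which completes the proof.
\end{proof}

\subsection{Large $n$ asymptotics at the edge}

Let $\kappa=2/3$ and $\theta(\zeta)=-\frac23\zeta^{3/2}$ at a soft edge. Let $\kappa=2$ and $\theta(\zeta)=2(-\zeta)^{1/2}$ at a hard edge. For $x\in\Sigma$ near $a$, define $\varphi(x)$ by
\[
\tfrac23(-\varphi(x))^{3/2}=\pi\int_x^a\rho\quad(\text{soft edge}),\qquad 2\varphi(x)^{1/2}=\pi\int_0^x\rho\quad(\text{hard edge}).
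\]
Since $R(a)>0$, $\varphi$ extends to a conformal map near $a$, real on the real axis, with $\varphi(a)=0$ and $\varphi'(a)=C$. Fix a small closed disc $|z-a|\le\delta$ near which $\varphi$ is conformal and $V$ is holomorphic. Put
\[
\zeta=\zeta(z)=n^\kappa\varphi(z),\qquad \lambda=Cn^\kappa .
\]
In the upper half of the disc, $\int\ln(z-t)\rho(t)\,\dd t-\frac12V(z)-\theta(\varphi(z))$ is holomorphic. By \eqref{EL} and the definition of $\varphi$, its boundary value on $\Sigma$ is an imaginary constant, so the function is constant. By conjugation symmetry, in the whole disc
\begin{equation}\label{phase}
nu(z)-\tfrac n2\Re V(z)=\Re\theta(\zeta).
\end{equation}

The model matrices are
\[
\Phi=\begin{pmatrix}\Ai&g\\ \Ai'&g'\end{pmatrix}\quad(\text{soft edge}),\qquad
\Phi=\begin{pmatrix}f_\nu&g_\nu\\ f_{\nu-1}&\zeta g_{\nu-1}\end{pmatrix}\quad(\text{hard edge}),
\]
where
\begin{gather*}
g(\zeta)=\pi\big(\Bi(\zeta)\mp i\Ai(\zeta)\big)=2\pi\e^{\mp i\pi/6}\Ai(\e^{\mp2\pi i/3}\zeta)\qquad(\pm\Im\zeta>0),\\
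f_\mu(\zeta)=(-\zeta)^{-\mu/2}I_\mu(2\sqrt{-\zeta})=\sum_{k\ge0}\frac{(-\zeta)^k}{k!\,\Gamma(\mu+k+1)},\qquad
g_\mu(\zeta)=-2(-\zeta)^{\mu/2}K_\mu(2\sqrt{-\zeta}).
\end{gather*}
We use three properties, all standard \cite[Chapters 9 and 10]{DLMF}.
\begin{enumerate}
\item[(a)] $\det\Phi=1$, the first column is entire, the second is holomorphic off $J$, and in the interior of $J$
\[
\Phi_+=\Phi_-\begin{pmatrix}1&-2\pi i\zeta^\nu\\0&1\end{pmatrix}.
\]
The determinant comes from the Wronskians $\Ai\Bi'-\Ai'\Bi=1/\pi$ and $(I_\nu K_{\nu-1}+I_{\nu-1}K_\nu)(s)=1/s$. The Bessel jump comes from $g_\mu=\pi((-\zeta)^\mu f_\mu-f_{-\mu})/\sin\pi\mu$, and by continuity for integer $\mu$.
\item[(b)] Let $\Lambda=(|\zeta|^{\nu/2}\e^{-\Re\theta(\zeta)})^{\sigma_3}$. Then $\Phi\Lambda=O(|\zeta|^{1/4})$ for $|\zeta|\ge1$. Indeed, for $|s|\ge1$ both $\Ai(s)$ and $\Ai'(s)$ are $O(|s|^{1/4}|\e^{-\frac23s^{3/2}}|)$ when $|\arg s|\le\pi$, while $I_\mu(s)=O(|s|^{-1/2}|\e^{s}|)$ and $K_\mu(s)=O(|s|^{-1/2}|\e^{-s}|)$ when $\Re s\ge0$.
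\item[(c)] At a hard edge, the second column is $O(|\zeta|^{\min(\nu,0)}|\ln|\zeta||)=o(1/|\zeta|)$ as $\zeta\to0$.
\end{enumerate}

Finally let $W(z)=(z/\zeta)^{\nu/2}\e^{-nV(z)/2}$, where the first factor is $1$ if $\nu=0$. This function is holomorphic and free of zeros in the disc. Put $\Psi=X_mW^{\sigma_3}$.

\begin{proposition}\label{edge}
Let $m-n$ be fixed. There are constant matrices $B_n\in SL_2(\C)$ such that, uniformly for $z=a+x/\lambda$ with $x$ bounded,
\[
B_n\Psi(z)=\big(\mathbf 1+O(n^{-\kappa/2})\big)\,\Phi(\zeta(z)).
\]
\end{proposition}

\begin{proof}
On $J$ we have $w/W^2=\zeta^\nu$, so $\Psi$ has the same jump as $\Phi(\zeta(z))$. Therefore
\[
E(z)=\Psi(z)\,\Phi(\zeta(z))^{-1}
\]
has determinant one and is holomorphic in the disc, except possibly at a hard edge $z=0$.

That singularity is removable. Rotating the initial part of the path in $q_\ell$ away from $z$ shows, for fixed $n$, that $q_\ell(z)=O\big(1+\int_0^1s^\nu(s+|z|)^{-1}\dd s\big)=o(1/|z|)$. Each term in an entry of $E$ is a product of a first column entry and a second column entry. So $E=o(1/|z|)$ by (c).

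On the circle $|z-a|=\delta$ we have $|\zeta|\asymp n^\kappa$. By \eqref{phase}, $|W|\,|\zeta|^{\nu/2}\e^{-\Re\theta(\zeta)}=|z|^{\nu/2}\e^{-nu}$, so Proposition \ref{apriori} gives $\Psi\Lambda=O(|\Im z|^{-A})$ there. Since $\det(\Phi\Lambda)=1$, property (b) also bounds $(\Phi\Lambda)^{-1}$. Thus
\[
E=(\Psi\Lambda)(\Phi\Lambda)^{-1}=O\big(n^{\kappa/4}|\Im z|^{-A}\big)\qquad(|z-a|=\delta).
\]
On this circle $|(z-a)^2-\delta^2|=2\delta|\Im z|$. The maximum principle, applied to $((z-a)^2-\delta^2)^AE(z)$, gives $E=O(n^{\kappa/4})$ for $|z-a|\le\delta/2$. By Cauchy's estimate, $E(z)-E(a)=O(n^{\kappa/4}|z-a|)$ for $|z-a|\le\delta/4$.

Take $B_n=E(a)^{-1}$, which is $O(n^{\kappa/4})$ because $\det E=1$. Then
\[
B_nE(z)=\mathbf 1+O(n^{\kappa/2}|z-a|)=\mathbf 1+O(n^{-\kappa/2}).\qedhere
\]
\end{proof}

As $n\to\infty$ we have $\zeta(a+x/\lambda)\to x$ and $W(a+x/\lambda)\sim\lambda^{-\nu/2}\e^{-nV(a+x/\lambda)/2}$. So the two columns of $B_n\Psi(a+x/\lambda)$ converge to those of $\Phi(x)$, locally uniformly on $\C$ and on $\C\setminus J$ respectively. By \eqref{inv}, $B_n$ drops out of the formulas in Proposition \ref{finite}, and we obtain the following.

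\begin{corollary}[Universality at both edges]\label{cor}
Let $\xi_j=a+x_j/\lambda$. Then
\begin{align}
\frac{\lambda^{-S^2}}{\prod_{\ell=n}^{n+S-1}h_\ell}\Big\langle\prod_{j=1}^N\lambda^{-\nu/2}\e^{-\frac n2V(\xi_j)}\det(\xi_j-M)\Big\rangle&\longrightarrow\D[\Phi e_1](x)&&(x_j\in\C),\label{limI}\\
\lambda^{-S^2}\prod_{\ell=n-S}^{n-1}h_\ell\;\Big\langle\prod_{j=1}^N\frac{\lambda^{\nu/2}\e^{\frac n2V(\xi_j)}}{\det(\xi_j-M)}\Big\rangle&\longrightarrow(-1)^S\D[\Phi e_2](x)&&(x_j\notin J).\label{limII}
\end{align}
\end{corollary}

\section{The limits as matrix Airy and Bessel functions}\label{secmat}

It remains to write the right sides of Corollary \ref{cor} as matrix integrals. We use the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}: for $T=\diag(t_1,\dots,t_N)$,
\[
\int\e^{-\Tr YUTU^\dagger}\dd U=1!\,2!\cdots(N-1)!\;\frac{\det[\e^{-y_jt_k}]}{\Delta(-y)\Delta(t)} .
\]
Since $\Delta(t)/\Delta(-y)=\det[t_j^{k-1}]/\Delta(y)$, Andr\'eief's identity turns this into
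\begin{equation}\label{HCIZ}
\int_{\Hm_N(\gamma)}\det\chi(H)\,\e^{-\Tr YH}\dd H=\frac{\pi^{N(N-1)/2}}{\Delta(y)}\det\Big[\int_\gamma t^{k-1}\chi(t)\e^{-y_jt}\dd t\Big]_{j,k=1}^N ,
\end{equation}
for any scalar function $\chi$ such that the integrals converge absolutely. This is so in each case below.

\subsection{Proof of Theorem \ref{thmsoft}}

Put $x_j=y_j^2$. Airy's equation gives $x\Ai^{(k)}=\Ai^{(k+2)}-k\Ai^{(k-1)}$. By column operations the limit in \eqref{limI} is
\begin{equation}\label{DAi}
\D[(\Ai,\Ai')^T](x)=\frac{\det[\Ai^{(k-1)}(x_j)]}{\Delta(x)} .
\end{equation}
We now recall Kontsevich's evaluation of $Z_N^{Kont}$ \cite{Kon}. By analyticity we may assume $y_j>0$. For $H=\widetilde H-iY$,
\[
\Tr\big(\tfrac i3H^3-YH^2\big)=\Tr\big(\tfrac i3\widetilde H^3+iY^2\widetilde H+\tfrac23Y^3\big).
\]
Move the contours of the diagonal entries of $H$ through $\Hm_N+is(\mathbf 1-Y)$, $0\le s\le1$. The integrand keeps Gaussian decay because $(1-s)Y+s\mathbf 1>0$. At the end, $\widetilde H$ ranges over $\Hm_N+i\mathbf 1=\Hm_N(\R+i)$.

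Apply \eqref{HCIZ} with $\chi(t)=\e^{it^3/3}$ and with $-iY^2$ in place of $Y$. Since $\int_{\R+i}t^{k}\e^{it^3/3+ixt}\dd t=2\pi(-i)^k\Ai^{(k)}(x)$, the numerator of $Z_N^{Kont}$ equals
\[
\e^{\frac23\Tr Y^3}\,\pi^{N(N-1)/2}(2\pi)^N\,\frac{\det[\Ai^{(k-1)}(x_j)]}{\Delta(x)} .
\]
The Gaussian denominator equals $\pi^{N^2/2}\prod_jy_j^{-1/2}\prod_{j<k}(y_j+y_k)^{-1}$. Dividing, we see that \eqref{DAi} is the right side of \eqref{soft}.\qed

\subsection{Proof of Theorem \ref{thmhard}}

Hankel's integral for $1/\Gamma$ and the standard integral for $K_\mu$ give
\[
f_\mu(y)=\frac1{2\pi i}\int_{\widehat\gamma}t^{\mu-1}\e^{-yt+1/t}\dd t,\qquad
\widetilde f_\mu(y):=2y^{-\mu/2}K_\mu(2\sqrt y)=\int_0^\infty t^{\mu-1}\e^{-yt-1/t}\dd t,
\]
the last integral being for $\Re y>0$. Integration by parts yields
\[
yf_\mu=(\mu-1)f_{\mu-1}-f_{\mu-2},\qquad y\widetilde f_\mu=(\mu-1)\widetilde f_{\mu-1}+\widetilde f_{\mu-2}.
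\]
Use these relations as column operations; the signs they produce occur in pairs. For $F=f$ or $F=\widetilde f$ we get
\begin{equation}\label{DBes}
\D[(F_\nu,F_{\nu-1})^T](y)=\frac{\det[F_{\nu+1-k}(y_j)]}{\Delta(y)}=(-1)^S\,\frac{\det[F_{\nu-N+k}(y_j)]}{\Delta(y)} .
\end{equation}

By \eqref{limI}, the limit in \eqref{hardI} is $\prod_jy_j^{\nu/2}$ times \eqref{DBes} with $F=f$. Apply \eqref{HCIZ} with $\gamma=\widehat\gamma$ and $\chi(t)=t^{\nu-N}\e^{1/t}/(2\pi i)$. The identity $\Delta(1/t)=(-1)^S\Delta(t)\prod_jt_j^{1-N}$ gives $(-1)^S(\det H)^{\nu-N}\dd H=(\det H)^{\nu-1}\dd_\circ H$, and \eqref{hardI} follows.

For \eqref{hardII}, note that $\Phi(-y)e_2=y^\nu(-\widetilde f_\nu(y),\widetilde f_{\nu-1}(y))^T$. The sign of the first entry contributes $(-1)^S$ to $\D$, and so does $\Delta(-y)=(-1)^S\Delta(y)$. By \eqref{limII} and \eqref{DBes}, the limit is therefore
\[
(-1)^S\prod_jy_j^{\nu/2}\;\D[(\widetilde f_\nu,\widetilde f_{\nu-1})^T](y)=\prod_jy_j^{\nu/2}\;\frac{\det[\widetilde f_{\nu-N+k}(y_j)]}{\Delta(y)} .
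\]
This is holomorphic for $y_j\notin(-\infty,0]$. For $\Re y_j>0$ it is the right side of \eqref{hardII}, by \eqref{HCIZ} with $\gamma=\R_+$ and $\chi(t)=t^{\nu-N}\e^{-1/t}$.\qed

\appendix
\section{Normalization constants in the two theorems}\label{app}

Our statements differ from those printed in the arXiv version of \cite{BC} as follows.
\begin{enumerate}
\item The factor $\lambda^{-S^2}$ is printed there as $\lambda^{S^2}$. For $S=1$ and $\xi_1=\xi_2\in J$, the weighted average of products divided by $h_n$ is the one point function of $n+1$ eigenvalues. It has order $\lambda$, so the exponent must be negative.
\item The product $\prod_{j<k}(y_j+y_k)$ in \eqref{soft} is printed in the numerator. It arises from $\Delta(y^2)=\Delta(y)\prod_{j<k}(y_j+y_k)$, and the determinantal formula for $Z^{Kont}$ quoted in \cite{BC} also places it in the denominator.
\item Both hard edge formulas are printed with an extra factor $(2\pi)^S$. The second one is printed with $\xi_j=-Cn^{-2}y_j$ and with $(\det H)^{\nu-1}$. The exponent $\nu-2S$ is the one reached at the end of the proof in \cite{BC}.
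\item We fix $C$ by \eqref{defC}, which corrects numerical factors in the printed expression. Thus $C=1$ for $V=t^2/2$ on $\R$ and for $V=t$ on $\R_+$.
\end{enumerate}
The hard edge constants can be checked for $V=t$ and $S=1$. In this case
\[
h_\ell=\frac{\ell!\,\Gamma(\ell+\nu+1)}{n^{2\ell+\nu+1}},\qquad
\langle(\det M)^s\rangle=n^{-ns}\prod_{j=1}^{n}\frac{\Gamma(j+\nu+s)}{\Gamma(j+\nu)} .
\]
Hence $n^{-2-2\nu}\langle(\det M)^2\rangle/h_n\to1/(\Gamma(\nu+1)\Gamma(\nu+2))$. For $\nu>1$, likewise $n^{2\nu-2}h_{n-1}\langle(\det M)^{-2}\rangle\to\Gamma(\nu)\Gamma(\nu-1)$. These values agree with the leading coefficients of \eqref{hardI} and \eqref{hardII} as $y_1=y_2\to0$.

\begin{thebibliography}{99}

\bibitem{AF} G.~Akemann and Y.~V. Fyodorov. Universal random matrix correlations of ratios of characteristic polynomials at the spectral edges. \emph{Nuclear Phys. B}, 664:457--476, 2003.

\bibitem{And} V.~V. Andrievskii. Chebyshev polynomials on a system of continua. arXiv:1404.3340.

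\bibitem{BDS} J.~Baik, P.~Deift and E.~Strahov. Products and ratios of characteristic polynomials of random Hermitian matrices. \emph{J. Math. Phys.}, 44:3657--3670, 2003.

\bibitem{BC} M.~Bertola and M.~Cafasso. Universality of the matrix Airy and Bessel functions at spectral edges of unitary ensembles. arXiv:1610.06108.

\bibitem{BH} E.~Br\'ezin and S.~Hikami. Characteristic polynomials of random matrices. \emph{Comm. Math. Phys.}, 214:111--135, 2000.

\bibitem{BH2} E.~Br\'ezin and S.~Hikami. Characteristic polynomials of random matrices at edge singularities. \emph{Phys. Rev. E}, 62:3558--3567, 2000.

\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T.-R. McLaughlin, S.~Venakides and X.~Zhou. Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory. \emph{Comm. Pure Appl. Math.}, 52:1335--1425, 1999.

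\bibitem{FIK} A.~S. Fokas, A.~R. Its and A.~V. Kitaev. The isomonodromy approach to matrix models in 2D quantum gravity. \emph{Comm. Math. Phys.}, 147:395--430, 1992.

\bibitem{FS} Y.~V. Fyodorov and E.~Strahov. An exact formula for general spectral correlation function of random Hermitian matrices. \emph{J. Phys. A}, 36:3203--3213, 2003.

\bibitem{HC} Harish-Chandra. Differential operators on a semisimple Lie algebra. \emph{Amer. J. Math.}, 79:87--120, 1957.

\bibitem{IZ} C.~Itzykson and J.-B. Zuber. The planar approximation. II. \emph{J. Math. Phys.}, 21:411--421, 1980.

\bibitem{Kon} M.~Kontsevich. Intersection theory on the moduli space of curves and the matrix Airy function. \emph{Comm. Math. Phys.}, 147:1--23, 1992.

\bibitem{Kui} A.~B.~J. Kuijlaars. Universality. In \emph{The Oxford Handbook of Random Matrix Theory}, pages 103--134. Oxford University Press, 2011. arXiv:1103.5922.

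\bibitem{LL} E.~Levin and D.~S. Lubinsky. Universality limits at the soft edge of the spectrum via classical complex analysis. \emph{Int. Math. Res. Not.}, 2011.

\bibitem{Lub} D.~S. Lubinsky. An update on local universality limits for correlation functions generated by unitary ensembles. \emph{SIGMA}, 12:078, 2016.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}. https://dlmf.nist.gov/.

\bibitem{PS} L.~Pastur and M.~Shcherbina. On the edge universality of the local eigenvalue statistics of matrix models. arXiv:math-ph/0312001.

\bibitem{Pio} M.~Piorkowski. Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials. arXiv:1910.00564.

\bibitem{SF} E.~Strahov and Y.~V. Fyodorov. Universal results for correlations of characteristic polynomials: Riemann--Hilbert approach. \emph{Comm. Math. Phys.}, 241:343--382, 2003.

\bibitem{Tot} V.~Totik. \emph{Weighted Approximation with Varying Weight}. Lecture Notes in Mathematics 1569. Springer, 1994.

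\bibitem{Van} M.~Vanlessen. Universal behavior for averages of characteristic polynomials at the origin of the spectrum. \emph{Comm. Math. Phys.}, 253:535--560, 2005.

\bibitem{Wid} H.~Widom. Extremal polynomials associated with a system of curves in the complex plane. \emph{Adv. Math.}, 3:127--232, 1969.

\end{thebibliography}
\end{document}
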